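\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\td}{teardrop}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Mapping theorems for numerical range on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a convex body containing the numerical range $W(T)$ of an operator $T$. Suppose that $\Omega$ lies between the disks $|z|\le1$ and $|z|\le1+\theta^2$, and that $f$ maps $\Omega$ holomorphically into the unit disk. We prove that $W(f(T))$ lies within distance $C\theta$ of Drury's teardrop at $f(0)$, where $C$ is an absolute constant, and that the order $\theta$ is optimal. The theorems of Berger--Stampfli and Drury are the case $\theta=0$.

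We also determine, up to absolute constants and for every pair of convex bodies $\Omega,\Delta$, how far $W(f(T))$ can extend beyond $\Delta$ when $f(\Omega)\subset\Delta$. The answer is $r(1+\log m)$, where $r$ is the inradius of $\Delta$ and $m$ is the smaller of the two aspect ratios.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded operator $T$ on a complex Hilbert space, write
\[
W(T):=\{\langle Tx,x\rangle:\|x\|=1\},\qquad w(T):=\sup\{|z|:z\in W(T)\}
\]
for its \emph{numerical range} and \emph{numerical radius}. A \emph{convex body} is a compact convex set $\Omega\subset\CC$ with interior points. Its inradius is $r(\Omega)$, and its \emph{aspect ratio} is $e(\Omega):=\operatorname{diam}(\Omega)/(2r(\Omega))$. We denote by $A(\Omega)$ the continuous functions on $\Omega$ that are holomorphic in its interior, with supremum norm $\|\cdot\|_\Omega$, and by $\DD$ the open unit disk. The letters $C,c$ stand for positive absolute constants, which may change from line to line.

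Suppose that $W(T)\subset\Omega$ and $f(\Omega)\subset\Delta$. Where is $W(f(T))$? For $\Omega=\Delta=\cD$ this is known exactly. If $f(0)=0$, then $W(f(T))\subset\cD$, by the theorem of Berger and Stampfli \cite{BS67} (see also Kato \cite{Ka65}). For general $\alpha=f(0)$, Drury \cite{Dr08} proved that $W(f(T))$ is contained in
\[
\td(\alpha):=\conv\bigl(\cD\cup\overline D(\alpha,1-|\alpha|^2)\bigr).
\]
Klaja, Mashreghi and Ransford \cite{KMR16} gave elementary proofs of both theorems and raised the problem of extending them to other domains. There are versions for $\rho$-contractions \cite{BCK18,SdV24,LI26}, for special functions on convex domains \cite{Ka65,PS05,BCD06}, and for Faber transforms on ellipses \cite{La26}. However, the Berger--Stampfli inequality fails on every noncircular ellipse centered at $0$, by an example of Crouzeix \cite{KMR17}.

On a general convex body $\Omega\supset W(T)$, the basic result is Crouzeix's inequality \cite{Cr07}: for polynomials $F$ with scalar or matrix coefficients,
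\begin{equation}\label{E:Cr}
\|F(T)\|\le C\|F\|_\Omega.
\end{equation}
It defines $F(T)$ by continuity whenever $F$ has entries in $A(\Omega)$. The best constant is now known to be $2$; see Jin \cite{Ji26} and Lorist and Schwenninger \cite{LS26}, and \cite{OA26} for matrix coefficients. By \cite{BCK18,DPW18}, this gives $w(f(T))\le\frac54\|f\|_\Omega$, the bound suggested in \cite{KMR16}. That bound takes no account of the value $f(0)$ or of the shape of $f(\Omega)$. We prove one theorem for each, using \eqref{E:Cr} only with an unspecified constant.

In \S\ref{S:BS} and \S\ref{S:tear} we show that, if $\cD\subset\Omega\subset(1+\theta^2)\cD$ and $\|f\|_\Omega\le1$, then
\[
W(f(T))\subset\td(f(0))+C\theta\,\cD,
\]
and that the order of the error term is optimal. No smoothness of $\Omega$ is assumed. In \S\ref{S:target} we show that, for arbitrary convex bodies $\Omega$ and $\Delta$,
\[
W(f(T))\subset\Delta+C\,r(\Delta)\bigl(1+\log\min\{e(\Omega),e(\Delta)\}\bigr)\cD.
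\]
In \S\ref{S:sharp} we prove that this is sharp, up to the constant, for every pair $\Omega,\Delta$. Some remarks are collected in \S\ref{S:remarks}.

\section{The Berger--Stampfli theorem on a convex domain}\label{S:BS}

We state the theorem for matrix-valued functions. Our proof needs them even to reach the scalar case.

\begin{theorem}\label{T:BS}
Let $\theta\ge0$, let $\Omega$ be a convex body with $\cD\subset\Omega\subset(1+\theta^2)\cD$, and let $W(T)\subset\Omega$. If $F$ is a square matrix over $A(\Omega)$ with $F(0)=0$, then
\[
w(F(T))\le(1+C\theta)\|F\|_\Omega.
\]
\end{theorem}

Approximating $F$ by polynomials and enlarging $\Omega$ slightly, we may assume that $\theta>0$, that $\partial\Omega$ is smooth, and that $\overline{W(T)}$ lies in the interior of $\Omega$. By \eqref{E:Cr}, we may also assume that $\theta$ is less than a small absolute constant.

We use the double-layer potential, following \cite{DD99,PS05,BCD06}. Let $\nu_\tau$ be the outer unit normal at $\tau\in\partial\Omega$. For $z\in\Omega$, consider the positive measure
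\[
d\mu_z(\tau):=\frac1\pi\Re\frac{\nu_\tau}{\tau-z}\,|d\tau|=\frac1\pi\,d\arg(\tau-z).
\]
Let $k$ be a bounded Borel function on $\partial\Omega$ whose values are hermitian matrices. We write $k(z)$ for its harmonic extension, and set
\[
Kk(\sigma):=\int k\,d\mu_\sigma\quad(\sigma\in\partial\Omega),\qquad
\cP(k):=\frac1\pi\int k(\tau)\otimes\Re\bigl(\nu_\tau(\tau-T)^{-1}\bigr)|d\tau|.
\]
Since $W(T)\subset\Omega$, the map $\cP$ is positive, and $\cP(I)=2I$. By the classical jump relation, the function $h(z):=\pi^{-1}\int k(\tau)\nu_\tau(\tau-z)^{-1}|d\tau|$ satisfies
\begin{equation}\label{E:jump}
\Re h(z)=\int k\,d\mu_z=(k+Kk)(z)\quad(z\in\operatorname{int}\Omega),\qquad \Re h(T)=\cP(k).
\end{equation}
Put $Nk:=Kk-\frac12\int k\,d\mu_0$. Also put $\cE(k):=\Re g(T)+k(0)\otimes I$, where $g$ is holomorphic with $\Re g=k$. Then \eqref{E:jump} gives
\begin{equation}\label{E:PE}
\cP(k)=\cE(k)+\cE(Nk).
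\end{equation}
For the unit disk, $N=0$. Our task is to control the last term in general.

As $\Re(\overline\nu_\tau\tau)\ge1$, we have $|\nu_\tau-\tau|^2\le|\tau|^2-1\le4\theta^2$. Let $\kappa$ be the curvature measure, which assigns to an arc the angle through which the normal turns along it. It follows that arcs of length $2\theta$ have $\kappa$-measure at most $C\theta$. The distance $d(\sigma,\tau)$ along $\partial\Omega$ is comparable to $|\sigma-\tau|$. Hence the kernel $q(\sigma,\tau):=\theta+\theta^2/(\theta^2+|\sigma-\tau|^2)$ satisfies
\begin{equation}\label{E:q}
\int q(\sigma,\tau)\,|d\tau|+\int q(\sigma,\tau)\,d\kappa(\tau)\le C\theta.
\end{equation}
For $k\ge0$ we write $\|k\|_1:=\|\int k\,|d\tau|\|$.

\begin{lemma}\label{L:N}
We have $N=N_0+N_1+N_2$, where:
\begin{enumerate}
\item $N_0k(\sigma)=\int_{d(\sigma,\tau)\le\theta}k\,d\mu_\sigma$, and $\|N_0k\|_\infty\le C\theta\|k\|_\infty$;
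\item if $k\ge0$, then $N_1k=\Re\sum_{l=0}^3i^l\Phi_l$ for matrices $\Phi_l$ over $A(\Omega)$ with
\[
\Re\Phi_l\ge0,\qquad\|\Phi_l(0)\|\le\theta\|k\|_1,\qquad
\|\Phi_l\|_\Omega\le C(\theta\|k\|_1\|k\|_\infty)^{1/2};
\]
\item $N_2$ has a real kernel of modulus at most $Cq$ with respect to arc length.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound in (1) holds because, on an arc starting at $\sigma$, the chord from $\sigma$ turns by no more than the tangent does.

Let $\tau':=(1+\theta)\tau$, and let $N_1$ have kernel $\pi^{-1}\Re((\nu_\tau-\tau)/(\tau'-\sigma))$. Write $(\nu_\tau-\tau)/(\pi\tau')=\sum_l i^lb_l(\tau)$ with $0\le b_l\le\theta$, and put
\[
\Phi_l(z):=\int\frac{\tau'}{\tau'-z}\,b_l(\tau)k(\tau)\,|d\tau|.
\]
For $z\in\Omega$ we have $|z|<|\tau'|$ and $|\tau'-z|\ge c(\theta+|\tau-z|)$. Splitting the integral at $|\tau-z|=R$ gives $\|\Phi_l(z)\|\le C(R\|k\|_\infty+\theta\|k\|_1/R)$. Optimizing in $R$ proves (2).

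The bound in (3) is clear where $d(\sigma,\tau)\le\theta$. Elsewhere, $\pi$ times the kernel of $N_2$ is
\[
\frac{|\tau|^2-|\sigma|^2}{2|\tau-\sigma|^2}
+\Re\Bigl((\nu_\tau-\tau)\Bigl(\frac1{\tau-\sigma}-\frac1{\tau'-\sigma}-\frac1{2\tau}\Bigr)\Bigr),
\]
which is $O(\theta+\theta^2|\tau-\sigma|^{-2})$.
\end{proof}

In particular $N$ has norm at most $C\sqrt\theta\le1/2$, so \eqref{E:PE} gives $\|\cE(k)\|\le4\|k\|_\infty$. The measure $\mu_0$ is comparable to arc length, and $\frac12\int k\,d\mu_0=k(0)+(Nk)(0)$ by \eqref{E:jump}. The lemma therefore also gives, for $k\ge0$,
\begin{equation}\label{E:compare}
\begin{gathered}
\|Kk\|_\infty+\|Nk\|_\infty\le C(\|k\|_1+\theta\|k\|_\infty),\\
c\|k(0)\|\le\|k\|_1\le C(\|k(0)\|+\theta\|k\|_\infty).
\end{gathered}
\end{equation}

Now let $1+\delta$ be the supremum of $w(F(T))$ over square matrices $F$ of all sizes with $F(0)=0$ and $\|F\|_\Omega\le1$. By \eqref{E:Cr}, $\delta\le C$. We have to prove that $\delta\le C\theta$, so assume that $\delta\ge\theta$. Fix such an $F$ and a unit vector $x$ with $\Re\langle F(T)x,x\rangle\ge1+3\delta/4$, and set
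\[
\beta:=1+\delta/2,\qquad y:=(\beta-F(T))x.
\]
Write $\cP_y(k):=\langle\cP(k)y,y\rangle$ and $\cE_y(k):=\langle\cE(k)y,y\rangle$. For $k\ge0$, put $\|k\|_*:=\|k\|_1+\delta\|k\|_\infty$. The next lemma is the main step. It says that the measure associated with $y$ has bounded density, apart from a piece of mass $O(\delta)$.

\begin{lemma}\label{L:key}
If $\Phi$ is a matrix over $A(\Omega)$ of the same size as $F$, with $\Re\Phi\ge0$, then
\begin{equation}\label{E:key1}
|\langle\Phi(T)y,y\rangle|\le C(\|\Phi(0)\|+\delta\|\Phi\|_\Omega).
\end{equation}
Consequently, for $k\ge0$ of this size,
\begin{equation}\label{E:key2}
\cP_y(k)+|\cE_y(k)|\le C\|k\|_*.
\end{equation}
\end{lemma}

\begin{proof}
Let $m:=\|\Phi(0)\|+\delta\|\Phi\|_\Omega$, which we may suppose positive, and replace $\Phi$ by $I+(\Phi-\Phi(0))/(2m)$. Then $\Phi(0)=I$, $\Re\Phi\ge I/2$ and $\|\Phi(T)\|\le C/\delta$, and we must show that $|\langle\Phi(T)y,y\rangle|\le C$.

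The function $G:=I-\Phi^{-1}$ satisfies $G(0)=0$ and $\|G\|_\Omega\le1$. So, for $t\in\RR$ and $|\gamma|=1$, the operator
\[
\begin{pmatrix}\cos t&-\overline\gamma\sin t\\ \gamma\sin t&\cos t\end{pmatrix}
\begin{pmatrix}F(T)&0\\0&G(T)\end{pmatrix}
\]
has numerical radius at most $1+\delta$. Test it on $(x,v)$, where $v=\Phi(T)u$ is a unit vector, so that $G(T)v=v-u$. Maximizing the real part over $t,\gamma$ gives $A^2+|B|^2\le4(1+\delta)^2$, where
\begin{align*}
A&:=\Re\langle F(T)x,x\rangle+\Re\langle G(T)v,v\rangle\ge2-|\langle u,v\rangle|,\\
B&:=\langle F(T)x,v\rangle-\langle x,G(T)v\rangle
=\tfrac\delta2\langle x,v\rangle-\langle y,v\rangle+\langle x,u\rangle.
\end{align*}
Thus $|B|^2\le C(\delta+|\langle u,v\rangle|)$. By homogeneity, for every vector $u$,
\begin{equation}\label{E:rotation}
|\langle y,\Phi(T)u\rangle|^2\le C\bigl(\delta\|\Phi(T)u\|^2+|\langle\Phi(T)u,u\rangle|+\|u\|^2\bigr).
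\end{equation}

The same argument applies to $F(T)^*$ and $G(T)^*$. It gives \eqref{E:rotation} with $\Phi(T)^*$ in place of $\Phi(T)$ and $y':=(\beta-F(T)^*)x$ in place of $y$. Taking the supremum over unit vectors $u$, we get $\|\Phi(T)y'\|^2\le C/\delta$. The operator $1+\delta-\Re F(T)$ is positive and its quadratic form at $x$ is at most $\delta$, so $\|y+y'\|^2\le C\delta$. Hence $\|\Phi(T)y\|^2\le C/\delta$. Now \eqref{E:rotation} with $u=y$ shows that $s:=|\langle\Phi(T)y,y\rangle|$ satisfies $s^2\le C(1+s)$. This proves \eqref{E:key1}.

By \eqref{E:PE} and \eqref{E:compare}, we have $|\cP_y(k)-\cE_y(k)|\le C\|k\|_*$ for all $k\ge0$. For \eqref{E:key2} it therefore suffices to bound $\cP_y(k)$, and after mollifying we may assume that $k$ is smooth and nonzero. Let $g$ be the matrix over $A(\Omega)$ with $\Re g=k$ and $g(0)=k(0)$. Set $t:=\|k\|_\infty$ and $\Phi:=tg(t+g)^{-1}$. Then $\|\Phi\|_\Omega\le t$ and $\|\Phi(0)\|\le\|k(0)\|$, so $\|\Re\Phi\|_*\le C\|k\|_*$ by \eqref{E:compare}. The matrix inequality
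\begin{equation}\label{E:inverse}
\Re(Z^{-1})\le(\Re Z)^{-1}\qquad(\Re Z>0)
\end{equation}
shows that $\Re\Phi\ge t-t^2(t+k)^{-1}\ge k/2$. Using \eqref{E:key1}, we conclude that
\[
\cP_y(k)\le2\cP_y(\Re\Phi)\le2\cE_y(\Re\Phi)+C\|k\|_*\le C\|k\|_*.\qedhere
\]
\end{proof}

As in the proofs for the disk \cite{Ka65,KMR16}, we work with a resolvent of $F$. Put
\[
V:=2\beta(\beta-F)^{-1},\qquad
\rho:=\Re V-I=\frac{V^*(\beta^2-F^*F)V}{4\beta^2}\ge c\delta\,V^*V.
\]
Since $\rho(0)=I$ and $\|V\|_\Omega\le C/\delta$, both $\|\rho\|_*$ and $\|\Re V\|_*$ are at most $C$. The following lemma handles the effect of near-corners of $\Omega$, where a direct bound for $\|N_0\rho\|_1$ would lose a logarithm.

\begin{lemma}\label{L:corner}
There is $k\ge0$ with $\|k\|_*\le C\theta$ and $N_0\rho\le C\theta\,V^*V+k$.
\end{lemma}

\begin{proof}
For $\xi\in\partial\Omega$ and $j\ge0$, suppressing the dependence on $\xi$, set
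\[
d_j:=2^{-j}\theta,\quad z_j:=(1-d_j)\xi,\quad R_j:=\Re V(z_j),\quad
I_j:=\{\sigma:d_{j+1}<d(\sigma,\xi)\le d_j\}.
\]
Then $I\le R_j\le(C/\delta)I$. As $D(z_j,d_j)\subset\Omega$, the density of $\mu_{z_j}$ is at least $d_j/(\pi|\tau-z_j|^2)$. By \eqref{E:jump} and \eqref{E:compare}, for every $h\ge0$,
\begin{equation}\label{E:poisson}
\frac1\pi\int\frac{d_j\,h(\tau)}{|\tau-z_j|^2}\,|d\tau|\le h(z_j)+C\|h\|_*I.
\end{equation}
Integrating the component of the unit tangent along $\nu_\tau$ over a short arc $[\sigma,\tau]$ gives
\[
\Re(\overline\nu_\tau(\tau-\sigma))\le\int_{[\sigma,\tau]}d(\sigma,\xi)\,d\kappa(\xi).
\]
If $\xi\in[\sigma,\tau]$ and $\sigma\in I_j$, then $|\tau-z_j|\le C|\tau-\sigma|$. Hence Fubini's theorem and \eqref{E:poisson} yield
\begin{equation}\label{E:N0}
N_0\rho\le C\int\sum_j1_{I_j}R_j\,d\kappa(\xi).
\end{equation}

Let $t_j:=\min\{2^{j/3},\delta^{-1/2}\}$, and define on $\partial\Omega$
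\[
M_j:=(t_j+V)^*(t_j+V),\qquad k_j:=1_{I_j}R_j(R_j+M_j)^{-1}R_j.
\]
On $I_j$ we have $R_j-k_j=(R_j^{-1}+M_j^{-1})^{-1}\le M_j\le2t_j^2I+2V^*V$. So \eqref{E:N0} gives $N_0\rho\le C\theta V^*V+k$, with
\[
k:=C\int\sum_j(t_j^21_{I_j}I+k_j)\,d\kappa(\xi).
\]
Since $k_j\le1_{I_j}R_j$, we have $\|k\|_\infty\le C\theta/\delta$ and $\|k_j\|_*\le C$.

It remains to bound $\|k\|_1$. On all of $\partial\Omega$,
\[
k_j\le R_jM_j^{-1}R_j\le t_j^{-1}R_j\Re\bigl((t_j+V)^{-1}\bigr)R_j.
\]
The last expression is harmonic, and by \eqref{E:inverse} its value at $z_j$ is at most $R_j/t_j$. From \eqref{E:poisson} we obtain
\[
\int k_j\,|d\sigma|\le Cd_j(R_j/t_j+I)\le Cd_j(2^{-j/3}R_j+t_j^2I).
\]
Now $\sum_jd_jt_j^2\le C\theta$, so it suffices to show that $\int d_jR_j\,d\kappa(\xi)\le C\theta I$ for each $j$.

The density of $d_j\mu_{z_j}$ is at most $d_j/|\tau-z_j|\le1$. Moreover
\[
\Re(\overline\nu_\tau(\tau-z_j))\le\tfrac12\bigl(|\tau|^2-|z_j|^2+|\tau-z_j|^2\bigr)+2\theta|\tau-z_j|
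\le C(\theta+|\tau-z_j|^2).
\]
Together these bound that density by $Cq(\xi,\tau)$. Since $R_j\le\int\Re V\,d\mu_{z_j}$ by \eqref{E:jump}, the required estimate follows from \eqref{E:q} and $\|\Re V\|_1\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:BS}]
We have $\cE(\rho)=\Re V(T)$, so $\cE_y(\rho)=2\beta\Re\langle x,y\rangle\le-\delta/2$. Put $\rho_0:=N_0\rho$. Two applications of \eqref{E:PE} give
\[
\delta/2+\cP_y(\rho)\le\cP_y(\rho_0)-\cE_y(N\rho_0)+\cE_y(N_1\rho)+\cE_y(N_2\rho).
\]

We estimate the terms from right to left. By Lemma~\ref{L:N}(3) and \eqref{E:q}, we have $-h\le N_2\rho\le h$ for some $h\ge0$ with $\|h\|_*\le C\theta$. Applying \eqref{E:key2} to $h$ and $h+N_2\rho$ gives $|\cE_y(N_2\rho)|\le C\theta$. By Lemma~\ref{L:N}(2) and \eqref{E:key1},
\[
|\cE_y(N_1k)|\le C\sqrt{\theta\delta}\,\|k\|_*\qquad(k\ge0).
\]
We use this for $k=\rho$ and for $k=\rho_0$, noting that $\|\rho_0\|_\infty\le C\theta/\delta\le C$. That bound also gives $|\cE_y((N_0+N_2)\rho_0)|\le C\theta$. Finally, Lemma~\ref{L:corner} and \eqref{E:key2} give $\cP_y(\rho_0)\le C(\theta/\delta)\cP_y(\rho)+C\theta$. Altogether,
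\[
\delta/2+\cP_y(\rho)\le C(\theta/\delta)\cP_y(\rho)+C\sqrt{\theta\delta}.
\]
As $\cP_y(\rho)\ge0$, either $C\theta/\delta\ge1$ or $\delta/2\le C\sqrt{\theta\delta}$. In both cases $\delta$ is at most a constant multiple of $\theta$.
\end{proof}

\section{Teardrops on a convex domain}\label{S:tear}

We now drop the condition $f(0)=0$. The error term remains uniform as $|f(0)|\to1$.

\begin{theorem}\label{T:tear}
Let $\Omega,\theta,T$ be as in Theorem~\ref{T:BS}, and let $f\in A(\Omega)$ with $\|f\|_\Omega\le1$. Then
\[
W(f(T))\subset\td(f(0))+C\theta\,\cD.
\]
In particular, $w(f(T))\le1+|f(0)|-|f(0)|^2+C\theta$.
\end{theorem}

\begin{proof}
Let $\lambda=1+\delta$ denote the constant $1+C\theta$ of Theorem~\ref{T:BS}. We may assume that $0<\delta<1/6$. Put $\alpha:=f(0)$ and $h(\alpha):=\max\{1,\Re\alpha+1-|\alpha|^2\}$, the largest real part of a point of $\td(\alpha)$. Since we can rotate $f$, it suffices to prove that $\Re f(T)\le h(\alpha)+C\delta$. Replacing $f$ by $(1-6\delta)f$ changes both sides by $O(\delta)$, so assume that $1-|\alpha|\ge6\delta$. Set
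\[
p(\alpha):=\frac{1-|\alpha|^2}{|1-\alpha|^2}=2\Re\frac1{1-\alpha}-1.
\]

\emph{Case 1: $p(\alpha)\ge1/3$.} Here we use only $1-|\alpha|\ge4\delta$. Let $m(z):=(\alpha+\lambda z)/(1+\overline\alpha\lambda z)$ and $S:=(m^{-1}\circ f)(T)$. By Theorem~\ref{T:BS}, $w(S)\le1$. Drury's theorem, after an affine map of the disk $m(\cD)$ onto $\cD$, gives
\[
W(f(T))=W(m(S))\subset\conv\bigl(m(\cD)\cup\overline D(\alpha,\lambda(1-|\alpha|^2))\bigr).
\]
If $\zeta\in m(\cD)$, then $|\zeta-\alpha|\le\lambda|1-\overline\alpha\zeta|$, and so
\begin{align*}
(1-|\alpha|^2)(|\zeta|^2-1)&=|\zeta-\alpha|^2-|1-\overline\alpha\zeta|^2\le2\delta|\zeta-\alpha|^2\\
&\le4\delta(|\zeta-1|^2+|1-\alpha|^2)\le(1-|\alpha|^2)(|\zeta-1|^2+12\delta).
\end{align*}
Thus $\Re\zeta\le1+6\delta$, and hence $\Re f(T)\le h(\alpha)+6\delta$.

\emph{Case 2: $p(\alpha)<1/3$.} Let $g:=(1+2f)/3$. Then $1-|g(0)|\ge4\delta$ and $p(g(0))=(1+3p(\alpha))/2\in[1/2,1]$. Case~1 applies to $g$, and $h(g(0))=1$ because $p(g(0))\le1$. Therefore $\Re f(T)\le1+9\delta$.
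\end{proof}

Although $\Omega$ is within distance $\theta^2$ of the disk, an error of order $\theta$ does occur.

\begin{theorem}\label{T:tearsharp}
For each $\theta\in(0,1]$, there are a matrix $T$ with $\cD\subset W(T)\subset(1+\theta^2)\cD$ and an entire function $f$ such that $f(0)=0$, $\|f\|_{W(T)}=1$ and $w(f(T))\ge1+c\theta$.
\end{theorem}

\begin{proof}
We perturb Crabb's weighted shift \cite{Cb71}. Let $n:=\lceil2/\theta\rceil$ and $b:=\eta/n$, where $\eta\le1/8$ is a small absolute constant. On an orthonormal basis $e_0,\dots,e_n$, define
\[
Te_0:=\sqrt2e_1,\qquad Te_{n-1}:=\sqrt2(e_n+be_0),\qquad Te_n:=0,
\]
and $Te_k:=e_{k+1}$ for the other $k$. Fix $t\in\RR$. Write the coordinates of a unit vector $v$ as $e^{-ikt}a_k$, with an extra factor $1/\sqrt2$ for $k=0,n$. With $Q:=\sum_k|a_{k+1}-a_k|^2$, we have
\[
\Re(e^{-it}\langle Tv,v\rangle)=1-Q/2+b\Re(e^{-int}a_{n-1}\overline a_0).
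\]
Any two of the $a_k$ differ by at most $\sqrt{nQ}$, and $1/n$ is a weighted mean of the $|a_k|^2$. Hence $|a_{n-1}\overline a_0-1/n|\le3\sqrt Q+2nQ$. Also $3b\sqrt Q-Q/4\le9b^2$, and $Q=0$ is allowed. It follows that
\[
0\le\max_{z\in W(T)}\Re(e^{-it}z)-1-\frac bn\cos nt\le9b^2.
\]
So each boundary point $z=re^{it}$ of $W(T)$ satisfies $1-b/n\le r\le1+(b/n)\cos nt+9b^2$. For $f(z):=z^n\exp(-bz^n)$, this gives
\[
\log|f(z)|\le b\cos nt+9\eta b-b(1+O(b))\cos nt\le C\eta b.
\]
On the other hand, $T^ne_0=2(e_n+be_0)$ and $T^ne_n=0$. For $v:=(e_0+e_n)/\sqrt2$ we therefore have $\langle f(T)v,v\rangle=(1+b)\exp(-2b^2)$. If $\eta$ is small, then $w(f(T))\ge(1+b/2)\|f\|_{W(T)}$, and $W(T)$ lies between two disks centered at $0$ whose radii have ratio at most $1+n^{-2}$. It remains to rescale $T$ and $f$.
\end{proof}

\section{Arbitrary convex targets}\label{S:target}

We now allow both the domain and the target to have any convex shape.

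\begin{theorem}\label{T:target}
Let $\Omega,\Delta$ be convex bodies, let $W(T)\subset\Omega$, and let $f\in A(\Omega)$ with $f(\Omega)\subset\Delta$. Then
\[
W(f(T))\subset\Delta+C\,r(\Delta)\bigl(1+\log\min\{e(\Omega),e(\Delta)\}\bigr)\cD.
\]
\end{theorem}

We shall deduce this from an estimate for imaginary parts. For comparison, \eqref{E:Cr} alone gives the bound $CM$.

\begin{theorem}\label{T:Im}
Let $\Omega$ be a convex body containing $W(T)$, and let $M\ge1$. If $f\in A(\Omega)$ satisfies $|\Im f|\le1$ and $|f|\le M$, then
\[
\|\Im f(T)\|\le C\bigl(1+\log\min\{M,e(\Omega)\}\bigr).
\]
\end{theorem}

The proof uses three lemmas. The first is a consequence of the work of Delyon and Delyon \cite{DD99}.

\begin{lemma}\label{L:fat}
Let $G$ be an open convex set containing $\overline{W(T)}$. Suppose that either $G$ is bounded and $e(\overline G)\le E$, or $G$ contains an infinite sector of opening $1/E$. If $f$ is holomorphic on $G$ and $|\Im f|\le1$, then $\|\Im f(T)\|$ is bounded in terms of $E$ alone.
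\end{lemma}

\begin{proof}
In both cases $G$ contains a smooth convex body whose interior contains $\overline{W(T)}$ and whose aspect ratio is bounded in terms of $E$. On the boundary of such a body, $I+K$ is invertible on the continuous functions, and the norm of its inverse is bounded in terms of $\operatorname{diam}^2/\operatorname{area}$ \cite{DD99} (see also \cite[\S4]{BCD06}). By \eqref{E:jump}, $\Im f(T)=\cP((I+K)^{-1}\Im f)$.
\end{proof}

\begin{lemma}\label{L:gauss}
Let $G\ne\CC$ be a convex domain symmetric about $\RR$, and let $\psi:\RR\to\RR$ be Lipschitz, with $|\psi'(x)|\le1/\dist(x,\partial G)$ a.e.\ on $G\cap\RR$. Then there is a holomorphic function $g$ on $G$, real on $G\cap\RR$, with $|\Im g|\le C$ on $G$ and $|g-\psi|\le C$ on $G\cap\RR$.
\end{lemma}

\begin{proof}
Let $\phi$ map $G$ conformally onto $\{|\Im z|<1\}$, taking $G\cap\RR$ onto $\RR$. By Koebe's theorem, $\psi_1:=\psi\circ\phi^{-1}$ is $4$-Lipschitz on $\RR$. The function
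\[
g(z):=\pi^{-1/2}\int_\RR e^{-(\phi(z)-u)^2}\psi_1(u)\,du
\]
then satisfies $|g(z)-\psi_1(\Re\phi(z))|\le C$ throughout $G$.
\end{proof}

The third lemma requires some geometry. Position $\Omega$ so that a diameter is a real interval $[a,b]$. Let $\ell(x)$ be the length of the vertical section of $\Omega$ over $x\in[a,b]$. The function $\ell$ is concave, and $|\Im z|\le\ell(\Re z)$ on $\Omega$. Now $\Omega$ contains a triangle with base $[a,b]$ and height $\frac12\max\ell$, and hence a horizontal rectangle with sides $\frac12(b-a)$ and $\frac14\max\ell$. Thus
\begin{equation}\label{E:width}
2r(\Omega)\le\max\ell\le8r(\Omega).
\end{equation}
Also $\Omega$ contains a right triangle with right angle at $x$ and both legs of length $\ell(x)/2$. So there is a point $\xi(x)$ with $|\xi(x)-x|\le\ell(x)/4$ and $D(\xi(x),\ell(x)/8)\subset\Omega$.

In proving Theorem~\ref{T:Im} we may assume, by approximation, that $f$ is a polynomial, that $\partial\Omega$ is smooth, and that $\overline{W(T)}$ lies in the interior of $\Omega$. Then $\ell'$ decreases continuously from $+\infty$ to $-\infty$. For $s\ge2$, let
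\[
[a_s,b_s]:=\{x:|\ell'(x)|\le1/s\},
\]
and let $\pi_s$ be the nearest-point map of $\RR$ onto this interval.

If $|\Im f|\le1$, then $|f'|\le2/d$, where $d(z):=\dist(z,\partial\Omega)$. Since $d$ is concave, integration along a segment gives
\begin{equation}\label{E:Bloch}
|f(z)-f(z')|\le2|z-z'|\,(d(z)d(z'))^{-1/2}.
\end{equation}

\begin{lemma}\label{L:layer}
Let $f$ be holomorphic near $\Omega$, with $|\Im f|\le1$ on $\Omega$ and $|f(\xi(x))|\le1$ for $x\in[a_2,b_2]$. Then $\|\Im f(T)\|\le C$.
\end{lemma}

\begin{proof}
We split $f$ into pieces covered by Lemma~\ref{L:fat}, using a weighted form of Vitushkin's localization (see \cite[Chapter VIII]{Ga69}).

The function $t:=\ell\circ\pi_2$ is positive and $\frac12$-Lipschitz. Choose a maximal family of points $z_j\in\partial\Omega$ such that the disks $D(z_j,r_j/10)$ are disjoint, where $t_j:=t(\Re z_j)$ and $r_j:=t_j/100$. The disks $B_j:=D(z_j,r_j)$ have bounded overlap, and the disks of half the radius cover $\partial\Omega$. So there are smooth $\chi_j\ge0$, supported in $B_j$, with $|\nabla\chi_j|\le C/r_j$, $\sum\chi_j\le1$, and $\sum\chi_j=1$ on $\partial\Omega$. Put $\xi_j:=\xi(\pi_2(\Re z_j))$. Then $D(\xi_j,t_j/8)\subset\Omega$. Also $|z_j-\xi_j|\le4t_j$, because $a_2-a\le2\ell(a_2)$ and $b-b_2\le2\ell(b_2)$.

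Divide the plane into $700$ equal closed sectors with vertex $0$. Let $\Gamma_j$ be one containing $\xi_j-z_j$, and let $G_j$ be the interior of $\Omega+\Gamma_j$. We claim that $(\Omega+\Gamma_j)\cap B_j\subset\Omega$. Indeed, let $z=z_0+v\in B_j$, with $z_0\in\Omega$ and $0\ne v\in\Gamma_j$. The point $z+|\xi_j-z_j|v/|v|$ is within $t_j/20$ of $\xi_j$, so it lies in $\Omega$, and $z$ is between it and $z_0$. This proves the claim. In particular, $z_j^*:=z_j+r_j\nu_{z_j}$ is at distance $r_j$ from $G_j$.

Let $a':=a-t(a)$ and $b':=b+t(b)$, so that $t(x)\le\min\{x-a',b'-x\}$ on $[a,b]$. On $\overline{G_j}$ define
\begin{align*}
p_j(z)&:=\frac{(z-a')(z-b')}{(z_j-a')(z_j-b')}\Bigl(\frac{r_j}{z-z_j^*}\Bigr)^4,\\
u_j(z)&:=\frac{p_j(z)}\pi\int_{\Omega}\frac{f(\zeta)\,\overline\partial\chi_j(\zeta)}{p_j(\zeta)(z-\zeta)}\,dA(\zeta).
\end{align*}
Then $\chi_jf-u_j$ is holomorphic on $G_j$. On $B_j\cap\Omega$ we have $|p_j|\ge c$, and $|f|\le C(r_j/d)^{1/2}$ by \eqref{E:Bloch}. The level curves of $d$ are convex, so the coarea formula bounds the integral of $d^{-1/2}$ over the part of $\Omega$ in any disk of radius $\varepsilon$ by $C\varepsilon^{3/2}$. Summing over dyadic annuli about $z$, we get $|u_j|\le C|p_j|$.

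Fix a sector $\Gamma$ and $z\in\Omega+\Gamma$. The intervals $|x-\Re z_j|\le r_j$ have bounded overlap, since $|\Im z_j|\le t_j$. Hence
\[
\sum_{\Gamma_j=\Gamma}|p_j(z)|\le C\int_a^b\frac{|z-a'|}{x-a'}\,\frac{|z-b'|}{b'-x}\,\frac{t(x)^3\,dx}{(t(x)+|z-x|)^4}.
\]
Each of the first two quotients is at most $1+|z-x|/t(x)$, and one of them is at most $R/t(x)$, where $R:=\min\{|z-a'|,|z-b'|\}$. So the integrand is bounded both by $R/|z-x|^2$ and by $t(x)/(t(x)+|z-x|)^2$. The first bound has integral at most $C$ over $|x-z|\ge R/4$. Concavity of $\ell$ gives $|t'(x)|\le2t(x)/\min\{x-a',b'-x\}$, so $t$ varies by a bounded factor on the remaining interval. There the second bound has integral at most $C$.

Thus $f_\Gamma:=\sum_{\Gamma_j=\Gamma}(\chi_jf-u_j)$ satisfies $|\Im f_\Gamma|\le C$ on $\Omega+\Gamma$, and $\|\Im f_\Gamma(T)\|\le C$ by Lemma~\ref{L:fat}. The remainder $f-\sum_\Gamma f_\Gamma$ belongs to $A(\Omega)$ and equals $\sum_ju_j$ on $\partial\Omega$. It is therefore bounded by $C$, and \eqref{E:Cr} completes the proof.
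\end{proof}

The decomposition into scales below is modeled on the one used by Aleksandrov and Peller for functions of self-adjoint operators \cite{AP10}.

\begin{proof}[Proof of Theorem~\ref{T:Im}]
By \eqref{E:Bloch}, $|f(\xi(x))-f(\xi(x'))|\le C$ whenever $x,x'\in[a_2,b_2]$ and $|x-x'|\le\ell(x)$. Interpolate $\Re f(\xi(x))$ linearly at the nodes $x_0=a_2$, $x_{k+1}=x_k+\ell(x_k)$ lying in $[a_2,b_2]$, and continue by a constant after the last one. This gives a real function $\varphi$ on $[a_2,b_2]$ with
\[
|\varphi|\le M,\qquad|\varphi'|\le C/\ell,\qquad|\varphi(x)-f(\xi(x))|\le C.
\]
For $s=2,4,8,\dots$, put $\varphi_s:=\varphi\circ\pi_s$ and
\[
G_s:=\bigcup_{a<x<b}D(x,s\ell(x)),\qquad
\Omega_s:=\bigcup_{a\le x\le b}\overline D(x,s\ell(x)/2).
\]
These sets are convex, and $\Omega\subset\Omega_s\subset G_s$. With $X:=\Re T$ and $Y:=\Im T$, we have $W(X+\tau Y)\subset\Omega_s$ for all complex $\tau$ with $|\tau|\le s/2$.

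Let $x\in[a_s,b_s]$, and choose $|\nu|=1$ with $\Re\nu=-s\ell'(x)$. By concavity of $\ell$, the half-plane $\Re(\overline\nu(z-x))<s\ell(x)$ contains $G_s$. So $\dist(x,\partial G_s)\le s\ell(x)$. Lemma~\ref{L:gauss} now provides $g_s$, holomorphic on $G_s$ and real on the axis, with $|\Im g_s|\le Cs$ on $G_s$ and $|g_s-\varphi_s|\le Cs$ on $[a,b]$. By the Borel--Carath\'eodory inequality, $|g_2(\xi(x))-g_2(x)|\le C$. Hence Lemma~\ref{L:layer} gives
\[
\|\Im(f-g_2)(T)\|\le C.
\]

Next write $\varphi_s-\varphi_{2s}=\psi_++\psi_-$, where $\psi_+'$ is supported in $[a_s,a_{2s}]$ and $\psi_-'$ in $[b_{2s},b_s]$. Let $\Sigma$ be the closed sector $|\arg z|\le\pi/6$. For $x\in[a_s,a_{2s}]$ we have $\Re\nu\le-1/2$, so the half-plane above also contains $G_s+\Sigma$. For $x\in[b_{2s},b_s]$ it likewise contains $G_s-\Sigma$. Lemma~\ref{L:gauss} gives $h_\pm$, holomorphic on $G_s\pm\Sigma$, with $|\Im h_\pm|\le Cs$ there and $|h_\pm-\psi_\pm|\le Cs$ on $[a,b]$.

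The function $g_s-g_{2s}-h_+-h_-$ is $O(s)$ on $[a,b]$, and its imaginary part is $O(s)$ on $G_s$. By Borel--Carath\'eodory it is $O(s)$ on $\Omega_s$. Applying \eqref{E:Cr} to it, and Lemma~\ref{L:fat} to $h_\pm$, we obtain, for $g=g_s-g_{2s}$,
\begin{equation}\label{E:family}
\|\Im g(X+\tau Y)\|\le Cs\qquad(|\tau|\le s/2).
\end{equation}
For a unit vector $v$, the function $\tau\mapsto\Im\langle g(X+\tau Y)v,v\rangle$ is harmonic. It vanishes at $0$, because $g(X)$ is self-adjoint. The Schwarz lemma for harmonic functions, applied at $\tau=i$, therefore gives $\|\Im g(T)\|\le C$.

We stop at the first $s$ with $s\ge\min\{M,e(\Omega)\}$. If $s\ge M$, then $|g_s|\le Cs$ on $\Omega_s$. If $s\ge e(\Omega)$, then $s\max\ell\ge b-a$, so $e(\overline{G_s})\le2$. By \eqref{E:Cr} or Lemma~\ref{L:fat} respectively, \eqref{E:family} holds for $g=g_s$ as well, and so $\|\Im g_s(T)\|\le C$. We have written $f$ as a sum of $1+\log_2s$ terms, each contributing at most $C$.
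\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:target}]
By \eqref{E:width} for $\Delta$, after a complex affine change of the target we may assume that $r(\Delta)=1/8$, $|\Im f|\le1$ and $|f|\le e(\Delta)$. Let $S:=f(T)$ and $\eta:=\|\Im S\|$. For $\zeta\notin\Delta$, \eqref{E:Cr} gives $\|(S-\zeta)^{-1}\|\le C/\dist(\zeta,\Delta)$. So $\Re S-\zeta$ is invertible when $\dist(\zeta,\Delta)>C\eta$. The convex set $\Delta+C\eta\cD$ thus contains the spectrum of $\Re S$, and hence its numerical range. It follows that $W(S)\subset\Delta+(C+1)\eta\cD$, and Theorem~\ref{T:Im} bounds $\eta$.
\end{proof}

\section{Sharpness for every pair of convex bodies}\label{S:sharp}

\begin{theorem}\label{T:sharp}
For any convex bodies $\Omega,\Delta$, there are a matrix $T$ with $W(T)\subset\Omega$, a function $f\in A(\Omega)$ with $f(\Omega)\subset\Delta$, and $\zeta\in W(f(T))$ such that
\[
\dist(\zeta,\Delta)\ge c\,r(\Delta)\bigl(1+\log\min\{e(\Omega),e(\Delta)\}\bigr).
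\]
\end{theorem}

The logarithm arises because Lipschitz functions need not be operator Lipschitz, a fact due to Farforovskaya. See \cite{AP11} for its history and for quantitative forms. We construct the example that we need directly.

\begin{proof}
Put $m:=\min\{e(\Omega),e(\Delta)\}$.

\emph{Step 1: the bound $r(\Delta)/12$.} Normalize so that $\cD$ is a largest disk in both bodies and $\Delta\subset\{\Re z\le1\}$. The points where $\partial\DD$ touches $\partial\Omega$ lie in no open semicircle, so two of them subtend an angle of at least $2\pi/3$. Hence $\Omega$ lies in a strip, or in a sector of opening $\vartheta\le\pi/3$, circumscribed about $\DD$. Let $\phi$ map this region conformally onto $\DD$, with $\phi(0)=0$. Then $|\phi'(0)|$ equals $\pi/4$ or $\pi\sin(\vartheta/2)/(2\vartheta)$, and so is at least $3/4$. Take
\[
T:=\begin{pmatrix}0&2\\0&0\end{pmatrix},\qquad f:=\frac{2+3\phi}{3+2\phi}.
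\]
Then $W(T)=\cD$, and $W(f(T))=\overline D(\frac23,\frac59|\phi'(0)|)$ contains $13/12$. This proves the theorem when $m$ is at most any fixed constant.

\emph{Step 2: large $m$.} By \eqref{E:width} and the rectangle preceding it, we may normalize both bodies so that they contain $[-L,L]+i[-1,1]$, where $L:=m/2$, and lie in $\{|\Im z|\le9\}$. Let $n$ be the largest integer with $2\cdot4^n+1\le L$. For $\epsilon\in\{0,1\}^n$, set
\[
x_\epsilon:=\sum_{k=1}^n\epsilon_k4^k,\qquad
\psi(x_\epsilon):=\sum_{k=1}^n(-1)^k\epsilon_k4^k.
\]
Say that $(\epsilon,\epsilon')$ has level $k$ if $k$ is the last index at which they differ. For such a pair,
\[
|x_\epsilon-x_{\epsilon'}|\ge\tfrac23\,4^k,\qquad
\frac12\le(-1)^k\frac{\psi(x_\epsilon)-\psi(x_{\epsilon'})}{x_\epsilon-x_{\epsilon'}}\le2.
\]
Extend $\psi$ to a real $2$-Lipschitz function on $\RR$ bounded by $2\cdot4^n$, and let $g(z):=\pi^{-1/2}\int e^{-(z-u)^2}\psi(u)\,du$. Then $|g(z)-\psi(\Re z)|\le C_1$ for $|\Im z|\le9$, where $C_1\ge1$ is absolute. So $f:=g/C_1$ maps $\Omega$ into $[-L,L]+i[-1,1]\subset\Delta$.

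On $\ell^2(\{0,1\}^n)$, let $X$ be multiplication by $x_\epsilon$, and let $E_k$ be averaging over the first $k$ coordinates. The matrix $2E_k-E_{k-1}$ has entry $2^{1-k}$ at pairs of level $k$ and zero elsewhere, and its rows sum to $1$. Put
\[
Y:=\sum_{k=1}^n(-1)^k(2E_k-E_{k-1}).
\]
An alternating sum of nested orthogonal projections has norm at most $1$, so $\|Y\|\le3$. Thus $W(X+\tau Y)\subset\Omega$ for $|\tau|\le1/3$.

Let $v$ be the constant unit vector, and let $h(\tau):=\langle g(X+\tau Y)v,v\rangle$. The derivative of $g(X+\tau Y)$ at $0$ is the entrywise product of $Y$ with the matrix of divided differences of $g$. Hence
\[
h'(0)\ge\sum_{k=1}^n\Bigl(\frac12-3C_14^{-k}\Bigr)\ge\frac n2-C_1.
\]
Since $|h'(0)|\le6\max_{|\tau|=1/3}|\Im h(\tau)|$, some $T=X+\tau Y$ with $|\tau|=1/3$ satisfies $|\Im\langle f(T)v,v\rangle|\ge cn-C$. As $\Delta\subset\{|\Im z|\le9\}$, the theorem follows for large $m$.
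\end{proof}

\section{Concluding remarks}\label{S:remarks}

\subsection{Moving the base point}
One might hope to remove the error term in Theorem~\ref{T:tear} by taking the convex hull of all the sets $\td(f(z))$ with $z\in\Omega$. This fails. Let $\varepsilon>0$ be small, and take $T,f$ from Step~2 above with $L=\varepsilon^{-1/2}$. Changing the sign of $f$ if necessary, we may assume that $\Im\langle f(T)v,v\rangle\ge c\log(1/\varepsilon)$. The function $h:=1-2\varepsilon-i\varepsilon f$ satisfies $1-3\varepsilon\le|h|\le1$ on $\Omega$. So each $\td(h(z))$ lies in $(1+3\varepsilon)\cD$, whereas
\[
w(h(T))\ge1-2\varepsilon+c\varepsilon\log(1/\varepsilon).
\]

\subsection{Constants}
Theorems~\ref{T:BS}, \ref{T:tear} and~\ref{T:target} are sharp in order only. We have not found the best constants, and those produced by the proofs are large. For a disk as target, Theorem~\ref{T:tear} improves on the universal bound $5/4$ only when $\theta$ is small.

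\end{document}
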